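\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\BC}{\mathcal{BC}^\infty}
\newcommand{\Bb}{\overline{B}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}

\title{Homology and simplicity of diffeomorphism groups\\ of Banach spaces and Hilbert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

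\begin{document}
\maketitle

\begin{abstract}
We prove infinite-dimensional counterparts of the theorems of Mather and Thurston on diffeomorphism groups. For every separable Hilbert manifold $M$, the map from the classifying space of the discrete group $\Diff(M)$ to the classifying space of smooth $M$-bundles is acyclic. The identity component of $\Diff(M)$ is always perfect, and it is simple if and only if $M$ has finite Lusternik--Schnirelmann category. For an infinite-dimensional Banach space $X$ with a smooth norm, the discrete group $\Diff(X)$ has the homology of $B\GL(X)$. In particular, $\Diff(\ell_2)$ is simple and acyclic. We also show that Walter's Lie groups of decreasing weighted diffeomorphisms are weakly contractible in every infinite-dimensional Banach space, provided the weights are bounded on bounded sets, and we identify their smallest normal subgroup.

\smallskip\noindent
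2020 \emph{Mathematics Subject Classification}: Primary 58D05; Secondary 22E65, 57R32, 58B05, 20J05.
\end{abstract}

\section{Introduction}

Two theorems are basic for the structure of transformation groups of a connected finite-dimensional manifold. The identity component of the group of compactly supported diffeomorphisms is simple \cite{Ep,Th}. For a closed manifold, the homeomorphism group has the same homology whether its classifying space is formed with the usual or with the discrete topology \cite{Ma,Th,Mc}. The second statement is false for diffeomorphisms, since flat smooth bundles have secondary characteristic classes such as the Godbillon--Vey class.

Walter \cite{Wa} carried the Lie theory of diffeomorphism groups over to infinite-dimensional domains. He attached a regular Lie group $\Diff_\W(X)$ to each Banach space $X$ and each set $\W$ of weights containing $1_X$. For $X=\R^n$ these groups were studied further in \cite{MM}. In infinite dimensions, the construction leaves the structure of the groups undetermined: their homotopy type, their homology and their normal subgroups. The same questions arise for the full diffeomorphism group of a Hilbert manifold. Such manifolds are classified by their homotopy type \cite{BK,Mo,EE}, and Burghelea \cite{Bu} announced that homotopic diffeomorphisms are isotopic. We know of no earlier counterpart of the two theorems above in this setting.

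To state our results, write $\Diff(M)$ for the discrete group of all smooth diffeomorphisms of $M$, with no condition on supports. Let $\Diff(M)_0$ be the subgroup of those that are smoothly isotopic to the identity, and $\D(M)$ the simplicial group of smooth families of diffeomorphisms. We prove (see Theorems~\ref{thm:MT} and~\ref{thm:simple})

\begin{thm*}
Let $M$ be a connected separable infinite-dimensional Hilbert manifold. Alternatively, let $M=L\times X$, where $L\subseteq\R^n$ is open and connected, $n\ge0$, and $X$ is an infinite-dimensional Banach space with a smooth norm.
\begin{enumerate}
\item[(a)] The map $B\Diff(M)\to B\D(M)$ has acyclic homotopy fibre. In particular, it is an isomorphism on integral homology.
\item[(b)] Each element of $\Diff(M)_0$ is a product of four commutators in this group.
\item[(c)] $\Diff(M)_0$ is simple if and only if $M$ has finite Lusternik--Schnirelmann category.
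\end{enumerate}
\end{thm*}

Thus flat bundles with such a fibre have no secondary characteristic classes, while simplicity meets a homotopical obstruction which cannot occur in finite dimensions. For linear spaces, the homology can be identified (Corollary~\ref{cor:X}).

\begin{thm*}
If $X$ is an infinite-dimensional Banach space with a smooth norm, then
$H_*(B\Diff(X))\cong H_*(B\GL(X))$, where $\GL(X)$ carries the norm topology. The group $\Diff(X)$ is simple if and only if $\GL(X)$ is connected.
\end{thm*}

The group $\GL(X)$ can have a complicated homotopy type. For diffeomorphisms that decay at infinity, however, the analogue of Kuiper's theorem \cite{Ku} holds in every infinite-dimensional Banach space. Let $\Diff_\W(X)^\circ$ be Walter's Lie group of decreasing weighted diffeomorphisms. In Section~\ref{sec:weighted} we show

\begin{thm*}
Let $X$ be an infinite-dimensional Banach space, and let $\W\ni 1_X$ be a set of weights that are bounded on bounded sets. Then $\Diff_\W(X)^\circ$ is weakly contractible. Unless it is trivial, it has a smallest non-trivial normal subgroup. This subgroup consists of the elements with bounded support, and it is dense, simple and acyclic.
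\end{thm*}

The proofs start from the infinite repetition used by Anderson \cite{An} and Mather \cite{Ma} for homeomorphisms, in the algebraic form due to Varadarajan \cite{Va} and Berrick \cite{Be}. In finite dimensions the repeated copies must shrink, which destroys smoothness. In infinite dimensions they can all have the same size and still remain in a bounded set; the twisted tubes of Azagra and Jim\'enez-Sevilla \cite{AJ} use the same fact. This suffices for the weighted groups. For the full groups, the main steps are a factorization of smooth families (Lemma~\ref{lem:factor}) and an engulfing result (Proposition~\ref{prop:tube}). The latter uses deleting diffeomorphisms \cite{Bs,Az} and a variant of a trick of Klee \cite{Kl}. The two steps feed an induction over coset complexes, in the sense of Abels and Holz \cite{AH}.

The closest earlier result known to us is the acyclicity of the discrete group $\GL(\ell_2)$, proved by de la Harpe and McDuff \cite{HM}, who also pass from acyclic subgroups to the whole group. For finite-dimensional open manifolds, see Segal \cite{Se} on homology and Schweitzer \cite{Sc} on normal subgroups. We do not compute the homotopy type of $\D(M)$ for general $M$, and we do not decide whether $\Diff_\W(X)^\circ$ itself is perfect for general weights.

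\section{Preliminaries and notation}

\subsection{Notation and quoted results}

Banach spaces are real, smooth means $C^\infty$ in the sense of Fr\'echet, and $B_r$ is the closed ball of radius $r$ around $0$. A norm is \emph{smooth} if it is smooth away from $0$. A \emph{bump function} is a smooth map $\beta\colon X\to[0,1]$ with $\beta=1$ on $B_1$ and $\supp\beta\subseteq B_\rho$ for some $\rho\ge1$. A space with a smooth norm has one. A bounded smooth time-dependent vector field on a Banach space has a global flow, which depends smoothly on parameters.

A \emph{Hilbert manifold} is a connected, separable, metrizable smooth manifold modelled on $\ell_2$. A space has \emph{finite category} if it is covered by finitely many open sets that are contractible in it; this property is homotopy invariant. Homology has integer coefficients. The support of a diffeomorphism is the closure of the set of points it moves, and $[a,b]=aba^{-1}b^{-1}$.

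We use the following known results.

\begin{thm}[{\cite{Va,Be}; see also \cite[Section 3]{FLM}}]\label{thm:binate}
Let $\Gamma$ be a group. Suppose that for each finitely generated subgroup $H$ there are a homomorphism $\psi\colon H\to\Gamma$ whose image commutes with $H$, and an element $T\in\Gamma$, such that $h\psi(h)=T^{-1}\psi(h)T$ for all $h\in H$. Then $\Gamma$ is acyclic.
\end{thm}

\begin{thm}[\cite{Bs,Az,AD}]\label{thm:delete}
If $X$ is an infinite-dimensional Banach space with a smooth norm, there is a diffeomorphism $X\to X\setminus\{0\}$ that fixes each $x$ with $\|x\|\ge1$.
\end{thm}

\begin{thm}[\cite{BK,Mo,EE}]\label{thm:class}
Each Hilbert manifold is diffeomorphic to an open subset of $\ell_2$. Homotopy equivalent Hilbert manifolds are diffeomorphic.
\end{thm}

\subsection{Weighted diffeomorphisms}

Let $\W$ be a set of real functions on a Banach space $X$ with $1_X\in\W$. The space $\mathcal C^\infty_\W(X,X)$ consists of the smooth maps $\gamma$ for which all seminorms
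\[
\|\gamma\|_{f,k}=\sup_{x\in X}|f(x)|\,\|D^k\gamma(x)\|\qquad(f\in\W,\ k\ge0)
\]
are finite. Such a map is \emph{decreasing} if each $|f(x)|\,\|D^k\gamma(x)\|$ tends to $0$ as $\|x\|\to\infty$. We write $\BC$ for the smooth maps that are bounded together with each of their derivatives.

The group $\Diff_\W(X)$ consists of the diffeomorphisms $\phi$ such that $\phi-\id$ and $\phi^{-1}-\id$ lie in $\mathcal C^\infty_\W(X,X)$. Its subgroup $\Diff_\W(X)^\circ$ consists of those with $\phi-\id$ decreasing. By \cite[Chapter 4]{Wa}, both are regular Lie groups. The map $\phi\mapsto\phi-\id$ is a chart onto an open subset of $\mathcal C^\infty_\W(X,X)$, respectively of its closed subspace of decreasing maps. The right evolution of a smooth curve of vector fields is its flow.

We let $\Diff_b(X)$ be the group of boundedly supported elements of $\Diff_{\{1_X\}}(X)$. If the weights are bounded on bounded sets, it is also the group of boundedly supported elements of $\Diff_\W(X)^\circ$.

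\subsection{Smooth families}

\begin{defi}
Let $M$ be a Banach manifold and $A\subseteq M$ a closed set. A $k$-simplex of the simplicial group $\D(M,A)$ is a smooth map $\Delta^k\times M\to M$, $(s,m)\mapsto g_s(m)$, such that all $g_s$ are diffeomorphisms that fix one common neighbourhood of $A$ pointwise. We denote the group of vertices by $\Diff(M,A)$ and the identity component by $\D(M,A)_0$. The vertices of the latter form the group $\Diff(M,A)_0$. Regarding $\Diff(M,A)$ as a constant simplicial subgroup, we set
\[
\Bb(M,A)=\D(M,A)/\Diff(M,A).
\]
We omit $A$ if it is empty.
\end{defi}

The simplicial set $\Bb(M,A)$ is the homotopy fibre of $B\Diff(M,A)\to B\D(M,A)$. It has a single vertex. It does not change if $\D(M,A)$ is replaced by a subgroup that is a union of components, and $\Diff(M,A)$ by the vertices of this subgroup.

For a diffeomorphism $g$ of a Banach space, the formula
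\begin{equation}\label{eq:alex}
g^t(x)=\int_0^1Dg(rtx)x\,dr+t\,g(0),\qquad t\in[0,1],
\end{equation}
is an isotopy from $Dg(0)$ to $g$. It depends smoothly on parameters.

\section{Infinite repetition}

We first construct a diffeomorphism with bounded support that moves the unit ball through infinitely many separated positions.

\begin{lem}\label{lem:shift}
Let $X$ be an infinite-dimensional Banach space with a bump function $\beta$. There are $\Lambda>1$, vectors $z_0=0,z_1,z_2,\dots$ of mutual distance at least $3$, and an isotopy $(T_t)_{t\in[0,1]}$ supported in $B_\Lambda$ with $T_0=\id$, such that $T=T_1$ satisfies
\[
T^n(x)=x+z_n\qquad(x\in B_1,\ n\ge0).
\]
If $\beta\in\BC$, then $t\mapsto T_t$ is a smooth curve in $\Diff_\W(X)^\circ$, for each set $\W\ni1_X$ of weights that are bounded on bounded sets.
\end{lem}

\begin{proof}
By Riesz' lemma, there are unit vectors $y_0,y_1,\dots$ such that $y_n$ has distance at least $\frac12$ from the span of its predecessors. Set $c_n(t)=(1-t)y_n+ty_{n+1}$. For $m<n$, the vector $c_n(t)-c_m(t)-ty_{n+1}$ lies in the span of $y_0,\dots,y_n$, and $\|c_n(t)-y_n\|\le2t$. Hence
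\[
\|c_n(t)-c_m(t)\|\ge\max\bigl(\tfrac t2,\tfrac12-4t\bigr)\ge\tfrac1{18}.
\]
Let $\supp\beta\subseteq B_\rho$. At each time, the points $p_n(t)=54\rho\,(c_n(t)-y_0)$ have mutual distance at least $3\rho$. Therefore
\[
v_t(x)=\sum_{n\ge0}\beta(x-p_n(t))\,p_n'(t)
\]
is a bounded smooth vector field supported in $B_\Lambda$, where $\Lambda=109\rho$. Let $T_t$ be its flow, and put $z_n=p_n(0)$. For $x\in B_1$, the curve $x+p_n(t)$ is a trajectory from $x+z_n$ to $x+z_{n+1}$. This proves the first assertion.

If $\beta\in\BC$, all derivatives of $(t,x)\mapsto v_t(x)$ are bounded. As the support is bounded, $t\mapsto v_t$ is a smooth curve of decreasing weighted maps, and the second assertion follows from regularity.
\end{proof}

Now let $L$ be any manifold, possibly a point. We also write $T$ for $\id_L\times T$. If $g\in\Diff(L\times X)$ is supported in $L\times B_1$, we define $\psi(g)$ to be $T^ngT^{-n}$ on $L\times(z_n+B_1)$ for each $n\ge1$, and the identity elsewhere. These sets are uniformly separated, so $\psi(g)$ is a diffeomorphism supported in $L\times B_\Lambda$. The map $\psi$ is a homomorphism, it preserves smooth families, and its image commutes with every such $g$. Moreover, $T^{-1}\psi(g)T=g\psi(g)$, that is,
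\begin{equation}\label{eq:swindle}
g=[T^{-1},\psi(g)].
\end{equation}
By dilation, the same construction applies to $B_r$, with $B_{\Lambda r}$ in place of $B_\Lambda$.

\begin{lem}\label{lem:comm}
A diffeomorphism of $L\times X$ supported in $L\times B_r$ is the commutator of two diffeomorphisms supported in $L\times B_{\Lambda r}$. Both are isotopic to the identity by isotopies supported in $L\times B_{\Lambda^2r}$.
\end{lem}

\begin{proof}
Use \eqref{eq:swindle}. Replacing $T$ by $T_t$ in this identity gives an isotopy from $\id$ to $g$. Applying the same observation to $\psi(g)$ and the ball $B_{\Lambda r}$ gives the isotopy for $\psi(g)$.
\end{proof}

The next lemma is a standard commutator argument, cf.\ \cite{An,Ep}.

\begin{lem}\label{lem:higman}
Let $\cN$ be a group of diffeomorphisms, $n\in\cN$, and $O$ an open set with $n(O)\cap O=\emptyset$. If $a$ and $b$ are supported in $O$ and normalize $\cN$, then $[a,b]\in\cN$.
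\end{lem}

\begin{proof}
We have $[a,n]=ac\in\cN$, where $c=na^{-1}n^{-1}$ is supported in $n(O)$ and so commutes with $a$ and $b$. Hence $[a,b]=[ac,b]\in\cN$.
\end{proof}

\section{The structure of weighted diffeomorphism groups}\label{sec:weighted}

Throughout this section, $X$ is an infinite-dimensional Banach space, $\W\ni1_X$ is a set of weights that are bounded on bounded sets, and $G=\Diff_\W(X)^\circ$. No smoothness assumption on $X$ is needed, because a non-trivial group supplies its own bump function.

\begin{lem}\label{lem:cutoff}
Suppose that $G\ne\{\id\}$.
\begin{enumerate}
\item[(a)] $X$ has a bump function $\beta\in\BC$.
\item[(b)] For a decreasing map $\gamma$, set $\gamma_R=\beta(\cdot/R)\gamma$. Then $\gamma_R\to\gamma$ as $R\to\infty$, uniformly on compact sets of decreasing maps.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose a decreasing $\gamma\ne0$, a point $x_0$ and a continuous functional $\ell$ with $\ell(\gamma(x_0))=1$. Let $\theta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac34,\infty)$. Since $\gamma$ vanishes at infinity, $\beta(x)=\theta(\ell(\gamma(x_0+rx)))$ is as required for small $r>0$.

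(b) For $R\ge1$, the Leibniz rule gives
\[
\|\gamma-\gamma_R\|_{f,k}\le C_k\sum_{j\le k}\ \sup_{\|x\|\ge R}|f(x)|\,\|D^j\gamma(x)\|,
\]
with $C_k$ independent of $R$. So the linear maps $\gamma\mapsto\gamma_R$ are equicontinuous and converge pointwise to the identity. The convergence is therefore uniform on compact sets.
\end{proof}

\begin{thm}\label{thm:weighted}
The Lie group $G$ is weakly contractible. If $G\neq\{\id\}$, then $\Diff_b(X)$ is dense in $G$, simple and acyclic, and it is contained in each non-trivial subgroup of $\Diff(X)$ that it normalizes.
\end{thm}

\begin{proof}
We may assume that $G\ne\{\id\}$. The image of the chart of $G$ is open. So by Lemma~\ref{lem:cutoff}, $\Diff_b(X)$ is dense. For the same reason, each based map $S^k\to G$ is based homotopic, by linear interpolation between $\gamma$ and $\gamma_R$, to a map whose values are all supported in one ball.

Apply the construction of $\psi$ to this ball. Then
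\[
\psi(\phi)-\id=\sum_{n\ge1}(\phi-\id)(\cdot-z_n)
\]
has the same seminorms $\|\cdot\|_{1_X,k}$ as $\phi-\id$, and it is supported in a fixed ball, on which each weight is bounded. Also $\psi(\phi)^{-1}=\psi(\phi^{-1})$. Hence $\psi$ takes values in $\Diff_b(X)$ and is continuous for the topology of $G$. By \eqref{eq:swindle}, the map $(t,\phi)\mapsto[T_t^{-1},\psi(\phi)]$ provides a based null-homotopy. Thus $G$ is weakly contractible.

A finitely generated subgroup of $\Diff_b(X)$ is supported in a ball, so Theorem~\ref{thm:binate} shows that $\Diff_b(X)$ is acyclic.

Finally, let $\cN\neq\{\id\}$ be normalized by $\Diff_b(X)$. There are $n\in\cN$ and an open ball $O$, with centre $m$, such that $n(O)\cap O=\emptyset$. Let $\phi\in\Diff_b(X)$, and choose $R$ with $\{m\}\cup\supp\phi\subseteq B_R$. The flow of $x\mapsto\beta(x/R)(m-x)$ lies in $\Diff_b(X)$ and contracts $B_R$ towards $m$. So $\phi$ is conjugate in $\Diff_b(X)$ to an element supported in an arbitrarily small ball around $m$. By \eqref{eq:swindle}, this element is a commutator of two elements of $\Diff_b(X)$ supported in $O$. Now Lemma~\ref{lem:higman} gives $\phi\in\cN$. In particular, $\Diff_b(X)$ is simple.
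\end{proof}

\section{Diffeomorphism groups of manifolds}\label{sec:manifolds}

In this section, $M=L\times X$, where $L$ is a non-empty connected open subset of a space $E$, and one of the following holds.
\begin{enumerate}
\item[(I)] $E$ is finite-dimensional, and $X$ is an infinite-dimensional Banach space with a smooth norm. We set $P=L$.
\item[(II)] $E=X=\ell_2$, and we are given a closed, locally compact subset $P\subseteq L$ that is a strong deformation retract of $L$.
\end{enumerate}
In both cases, $E$ has smooth partitions of unity and $E\times X$ has a bump function. We fix a bump function $\beta$ on $X$, and let $\Lambda$ and $T$ be as in Lemma~\ref{lem:shift}.

\begin{lem}\label{lem:model}
Each Hilbert manifold is diffeomorphic to a manifold of type \textup{(II)}.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:class}, we may start with an open set $L'\subseteq\ell_2$. There is a homotopy equivalence $f\colon K\to L'$ from a countable, locally finite simplicial complex \cite[Theorem 1]{Mi}. Choose a closed embedding $j\colon K\to\ell_2$, and let $P$ be the image of $(f,j)$ in $L=L'\times\ell_2$. This is a closed ANR in the ANR $L$, and the inclusion is a homotopy equivalence. So $P$ is a strong deformation retract of $L$. By Theorem~\ref{thm:class}, $L'$ is diffeomorphic to $L\times\ell_2$.
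\end{proof}

\subsection{Factorization of smooth families}

Choose a smooth function $\lambda\colon L\to[0,\infty)$ whose restriction to $P$ is proper. The compact sets
\[
K_j=\{l\in P:|\lambda(l)-j|\le\tfrac23\},\qquad j=0,1,2,\dots,
\]
cover $P$, and those whose indices have the same parity are pairwise disjoint. The letter $J$ will denote either the set of even or the set of odd indices.

\begin{defi}
A closed set $A\subseteq P\times X$ is \emph{admissible} if each $A\cap(K_j\times X)$ is compact. For such a set and $v=(v_j)\in X^J$, we define the admissible set $A*v=A\cup\bigcup_{j\in J}C_j$, where
\[
C_j=(K_j\times\{v_j\})\cup\{(l,(1-r)x+rv_j):(l,x)\in A,\ l\in K_j,\ r\in[0,1]\}.
\]
An admissible set $C$ is \emph{starlike} if there is a smooth map $c\colon L\to X$ such that for each $l\in P$, the fibre $\{x:(l,x)\in C\}$ contains $c(l)$ and is star-shaped with centre $c(l)$.
\end{defi}

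Two such cone constructions produce a starlike set.

\begin{lem}\label{lem:star}
If $A$ is admissible, $v$ is indexed by the even and $v'$ by the odd numbers, then $(A*v)*v'$ is starlike.
\end{lem}

\begin{proof}
Let $u_j$ denote $v_j$ or $v'_j$, according to the parity of $j$. If $l$ lies in only one $K_j$, the fibre over $l$ is a union of segments containing $u_j$. If $l\in K_j\cap K_{j+1}$, it is a union of convex sets containing the segment $[u_j,u_{j+1}]$. So we can take $c(l)=\sum_j\theta_j(\lambda(l))u_j$, where $(\theta_j)$ is a smooth partition of unity on $[0,\infty)$ with $\supp\theta_j\subseteq(j-\frac23,j+\frac23)$.
\end{proof}

The next lemma is an isotopy extension argument. Cutting off a vector field near a non-compact set can destroy its completeness. We prevent this by choosing the vertices $v_j$ independently and in general position.

\begin{lem}\label{lem:factor}
Let $A\subseteq A'$ be admissible, and let $g^1,\dots,g^m$ be $k$-simplices of $\D(M,A)_0$. For either choice of $J$, there is $v\in X^J$ such that each $g^i$ can be written as
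\[
g^i=a^ib^i,\qquad a^i\in\D(M,A*v)_0,\quad b^i\in\D(M,A')_0.
\]
\end{lem}

\begin{proof}
Let $g$ be a $k$-simplex of $\D(M,A)_0$, $e$ a vertex of $\Delta^k$, and $q_t$ an isotopy in $\D(M,A)$ from $\id$ to $g_e$. Then $g_{(1-t)e+ts}\,g_e^{-1}q_t$ is a smooth family leading from $\id$ to $g_s$. We apply this to the inverses of the $g^i$. We obtain smooth families $u^i_{s,t}$ with $u^i_{s,0}=\id$ and $u^i_{s,1}=(g^i_s)^{-1}$, which all fix an open set $U\supseteq A$ pointwise. For $S\subseteq M$, put
\[
S^{+}=\bigcup_{i,s,t}u^i_{s,t}(S),\qquad S^{-}=\bigcup_{i,s,t}(u^i_{s,t})^{-1}(S).
\]
Both operations preserve compactness and $\sigma$-compactness.

We choose the $v_j$ inductively, and write $Z_j=(C_j\setminus U)^+$. The condition on $v_j$ is that $C_j\setminus A$ misses the $\sigma$-compact set
\[
S_j=\Bigl(A'\cup\bigcup_{j'\in J,\ j'<j}Z_{j'}\Bigr)^-.
\]
The $X$-component of a point of $C_j\setminus A$ has the form $(1-r)x+rv_j$ with $0<r\le1$ and $x\in\pr_X(A)\cup\{0\}$. Hence the forbidden vectors $v_j$ lie in a $\sigma$-compact subset of $X$. By Baire's theorem, this subset is not all of $X$.

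The compact sets $Z_j$ are now pairwise disjoint, and they miss $A'$. They form a locally finite family, because near each point of $M$ the functions $\lambda\circ\pr_L\circ(u^i_{s,t})^{-1}$ are uniformly bounded. Since $M$ is metrizable, the $Z_j$ have pairwise disjoint open neighbourhoods $O_j\subseteq M\setminus A'$ that form a locally finite family.

Let $w^i_{s,t}$ be the velocity field of the isotopy $t\mapsto u^i_{s,t}$. These fields are locally bounded, uniformly in $i,s,t$. Using finitely many bump functions, choose a smooth $\chi_j\colon E\times X\to[0,1]$ that equals $1$ near $Z_j$, has support in $O_j$, and makes all $\chi_jw^i_{s,t}$ uniformly bounded. Each $\chi_jw^i_{s,t}$ has a global flow supported in $O_j$. As the $O_j$ are disjoint and locally finite, the field $\sum_j\chi_jw^i_{s,t}$ has a global flow $h^i_{s,t}$ on $M$, smooth in $(s,t)$.

This flow is the identity near $A'$. It also agrees with $u^i_{s,t}$ on a neighbourhood of $A*v$ that does not depend on $(s,t)$. Indeed, both are the identity on $U$. For points close to $C_j\setminus U$, all trajectories of $u^i$ stay in the region where $\chi_j=1$, by compactness. Therefore
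\[
a^i_s=(u^i_{s,1})^{-1}h^i_{s,1}\qquad\text{and}\qquad b^i_s=(h^i_{s,1})^{-1}
\]
lie in the required simplicial groups. Letting $t$ vary shows that they lie in the identity components.
\end{proof}

\subsection{Moving closed sets into a tube}

We show that a closed set which misses a starlike set can be moved to a position where infinite repetition applies. Two lemmas prepare this. The first one turns the unit ball inside out.

\begin{lem}\label{lem:flip}
There are $\kappa\in\Diff(X)_0$ and $0<\eta<1$ such that $\kappa(\{\|x\|\ge1\})\subseteq B_1$ and $\kappa(B_\eta)\cap B_\Lambda=\emptyset$.
\end{lem}

\begin{proof}
Let $\delta$ be as in Theorem~\ref{thm:delete}, and let $\iota(x)=x/\|x\|^2$. Then $\kappa_0=\delta^{-1}\iota\delta$ is a diffeomorphism of $X$ that maps $\{\|x\|\ge1\}$ into $B_1$. Put $S=D\kappa_0(0)$. The map $\kappa_1(x)=\kappa_0(\|S\|S^{-1}x)$ has the same property, and it lies in $\Diff(X)_0$ by \eqref{eq:alex}. Choose $p$ with $\|\kappa_1(p)\|>\Lambda$. Then $\|p\|<1$, and $\kappa(x)=\kappa_1(p+2x)$ is as required for small $\eta$.
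\end{proof}

The second lemma realizes a homotopy in $L$ by a diffeomorphism of $M$. As in Klee's trick, the $X$-coordinate is used to record the starting point of each path.

\begin{lem}\label{lem:klee}
There is a bounded smooth map $\sigma\colon L\to X$ with the following property. Let $W\subseteq L$ be open, let $Y\subseteq W$ be closed in $L$, and let $k_t\colon W\to L$ be a smooth homotopy that starts with the inclusion. Then there is $Q\in\Diff(M)_0$ such that
\begin{enumerate}
\item[(a)] $Q$ is the identity on $L\times B_1$;
\item[(b)] $Q(l,\sigma(l))=(k_1(l),\sigma(l))$ for $l\in Y$;
\item[(c)] $Q$ fixes $(l,\mu\sigma(l))$ for all $\mu\in[0,1]$ whenever $l\in W$ and the path $t\mapsto k_t(l)$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
Write $X=X'\times\R$, with $X'$ a closed hyperplane, in such a way that the last coordinate $\tau$ is less than $\frac12$ on $B_1$. In both cases (I) and (II), $X'$ contains a complemented copy of $E\times\R$.

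Choose a smooth function $r_0>0$ on $L$ that is at most the distance to $E\setminus L$. Then $l\mapsto(l,1/r_0(l))$ is a closed embedding of $L$ into $E\times\R\subseteq X'$. After a translation, its image misses the unit ball. We compose it with the diffeomorphism that Lemma~\ref{lem:flip} provides for $X'$, and get a bounded smooth map $\sigma'\colon L\to X'$.

The projection onto $E$ yields an open set $O'\supseteq\sigma'(L)$ and a smooth map $\pi'\colon O'\to L$ with $\pi'\sigma'=\id$. Pulling back a function from $E\times\R$, we also obtain a smooth $b'\colon X'\to[0,1]$ that equals $1$ on $\sigma'(Y)$ and has support in $\pi'^{-1}(W)$. Let $b''\colon\R\to[0,1]$ be smooth, with $b''=0$ on $(-\infty,\frac12]$ and $b''(1)=1$. For $\tau>0$, set
\[
\sigma(l)=(\sigma'(l),1),\qquad \pi(x',\tau)=\pi'(x'/\tau),\qquad b(x',\tau)=b'(x'/\tau)\,b''(\tau),
\]
where $\pi$ is defined if $x'/\tau\in O'$. Extended by zero, $b$ is a smooth function on $X$ with support in the open set $\pi^{-1}(W)$. It vanishes on $B_1$ and equals $1$ on $\sigma(Y)$. Moreover, $\pi(\mu\sigma(l))=l$ for $\mu>0$.

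Let $\beta_E$ be a bump function on $E$. For $l\in W$, let $\Phi^l_t$ be the flow of
\[
y\longmapsto\beta_E\Bigl(\frac{y-k_t(l)}{r(l)}\Bigr)\,\partial_tk_t(l),
\]
where the smooth function $r>0$ on $W$ is so small that these fields are supported in $L$. Then $\Phi^l_t\in\Diff(L)$ depends smoothly on $(l,t)$, and $\Phi^l_t(l)=k_t(l)$. If the path of $l$ is constant, then $\Phi^l_t=\id$. Define
\[
Q(y,x)=\bigl(\Phi^{\pi(x)}_{b(x)}(y),x\bigr)\quad\text{for }x\in\pi^{-1}(W),
\]
and let $Q$ be the identity elsewhere. This diffeomorphism satisfies (a)--(c). Replacing $b$ by $tb$ gives an isotopy to the identity.
\end{proof}

\begin{prop}\label{prop:tube}
Let $C$ be starlike, and let $F\subseteq M\setminus C$ be closed in $M$. Then there is $f\in\Diff(M)_0$ with
\[
f(F)\subseteq L\times B_1\qquad\text{and}\qquad f(C)\cap(L\times B_\Lambda)=\emptyset.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:flip}, it suffices to arrange that $C\subseteq L\times B_\eta$ and that $F$ misses $L\times B_1$. We replace $C$ and $F$ successively by their images under elements of $\Diff(M)_0$. Using a map $(l,x)\mapsto(l,e^{a(l)}(x-c(l)))$, we may assume that $c=0$ and $C\subseteq P\times B_\eta$. The remaining steps fix $C$ pointwise. Choose $R\ge1$ with $\sigma(L)\subseteq B_R$.

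\emph{Step 1. We make $F$ miss $N\times B_R$ for an open set $N\supseteq P$.} The set
\[
U=\{(l,x):(l,rx)\notin F\text{ for all }r\in[0,1]\}
\]
is open and contains $C\supseteq P\times\{0\}$. So there are an open set $N\supseteq P$ and a smooth function $a\ge0$ on $L$ with $\{l\}\times B_{Re^{-a(l)}}\subseteq U$ for $l\in N$. Since $C$ is closed and locally compact, a locally finite family of bump functions yields a smooth $\chi\colon M\to[0,1]$ that vanishes near $C$ and equals $1$ outside $U$. The vector field $(0,\chi(l,x)a(l)x)$ is complete, as its trajectories stay on rays and grow at most exponentially. The complement of $U$ contains $F$ and is invariant under radial expansion. Hence the time-one map sends $(l,x)\in F$ to $(l,e^{a(l)}x)$, which lies outside $N\times B_R$.

In case (I) we have $N=L$, and the proof is complete. From now on, we are in case (II).

\emph{Step 2. We make $F$ miss $L\times\{0\}$ as well as $N'\times B_1$, for an open set $N'\supseteq P$.} Take a strong deformation retraction of $L$ onto $P$. The tracks of all points close to $P$ stay in $N$. Multiply the time parameter by a function that vanishes near $P$ and equals $1$ at each point whose track leaves $N$. After smooth approximation, we have a smooth homotopy $k_t\colon L\to L$ with $k_0=\id$ and $k_1(L)\subseteq N$, which is stationary on an open set $N_1$ with $P\subseteq N_1\subseteq N$.

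Let $Q$ be given by Lemma~\ref{lem:klee} with $W=Y=L$. Choose a smooth $\mu\colon L\to[0,1]$ that equals $1$ outside $N_1$ and vanishes on an open set $N'\supseteq P$. Put $S(l,x)=(l,x+\mu(l)\sigma(l))$. Then
\[
QS(l,0)\in N\times B_R\qquad\text{for all }l\in L,
\]
by (b) if $l\notin N_1$, and by (c) if $l\in N_1$. By (a), $QS$ is the identity on $N'\times B_1$, which contains $C$ and is contained in $N\times B_R$. So $(QS)^{-1}(F)$ has the required properties.

\emph{Step 3.} There is now a smooth function $\varepsilon>0$ on $L$ such that $F$ misses each $\{l\}\times B_{\varepsilon(l)}$. Choose a smooth $a\ge0$ that vanishes on $P$ and satisfies $e^a\varepsilon\ge1$ outside $N'$. The map $(l,x)\mapsto(l,e^{a(l)}x)$ moves $F$ off $L\times B_1$.
\end{proof}

\begin{cor}\label{cor:vertex}
If $C$ is starlike, then $\D(M,C)$ is weakly contractible, and $\Diff(M,C)$ and $\Bb(M,C)$ are acyclic.
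\end{cor}

\begin{proof}
Finitely many simplices of $\D(M,C)$ are supported in a closed set $F$ that misses $C$. After conjugation with the map $f$ from Proposition~\ref{prop:tube}, they are supported in $L\times B_1$, while $C$ misses $L\times B_\Lambda$. Then the isotopy $T_t$ and the values of $\psi$ belong to $\D(M,C)$. So $\Diff(M,C)$ is acyclic by Theorem~\ref{thm:binate}, and $\D(M,C)$ is connected by \eqref{eq:swindle}.

For $k\ge1$, a class in $\pi_k\D(M,C)$ is represented by a simplex $g$ with trivial faces. Then $\psi(g)$ has trivial faces too. Conjugation with $T$ acts trivially on $\pi_k$, so \eqref{eq:swindle} shows that the class of $g$ vanishes. Thus $\D(M,C)$ is weakly contractible, and $\Bb(M,C)\simeq B\Diff(M,C)$ is acyclic.
\end{proof}

\subsection{On the homology}

The following lemma is the step of an induction that treats all admissible sets at the same time.

\begin{lem}\label{lem:step}
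Let $n\ge1$, and suppose that $\widetilde H_q(\Bb(M,A'))=0$ for all admissible $A'$ and all $q<n$. Let $A$ be admissible, and suppose that $H_n(\Bb(M,A*v))=0$ for all $v\in X^J$. Then $H_n(\Bb(M,A))=0$.
\end{lem}

\begin{proof}
Put $G=\D(M,A)_0$. For $\tau=(v^0,\dots,v^p)\in(X^J)^{p+1}$, set
\[
A_\tau=\bigcup_iA*v^i,\qquad G^\tau=G\cap\D(M,A_\tau)=\bigcap_iG^{(v^i)}.
\]
We write $G_k$ and $G^\tau_k$ for the groups of $k$-simplices, and $\Gamma$ and $\Gamma^\tau$ for the groups of vertices. The set $A_\tau$ is admissible, and $G^\tau$ is a union of components of $\D(M,A_\tau)$. Hence
\[
G/\Gamma=\Bb(M,A),\qquad G^\tau/\Gamma^\tau=\Bb(M,A_\tau).
\]
Consider the double complexes
\[
\mathsf C_{p,k}=\bigoplus_{\tau\in(X^J)^{p+1}}\Z[G_k/\Gamma^\tau],\qquad
\mathsf D_{p,k}=\bigoplus_{\tau\in(X^J)^{p+1}}\Z[G_k/G^\tau_k].
\]
The differential in the $k$-direction is the simplicial one. The differential $\partial$ in the $p$-direction is the alternating sum of the projections obtained by omitting an entry of $\tau$.

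We claim that for each $k$, the augmented complex $\mathsf D_{\bullet,k}\to\Z$ is exact. A cycle $z$ involves finitely many cosets $g^iG^{\tau_i}_k$. Apply Lemma~\ref{lem:factor} with $A'=\bigcup_iA_{\tau_i}$. It gives $v\in X^J$ such that each of these cosets meets $G_k^{(v)}$. Whenever a coset $c$ of $G_k^\tau$ meets $G_k^{(v)}$, the intersection $h(c)=c\cap G_k^{(v)}$ is a coset of $G_k^{(v,\tau)}$, and all faces of $c$ meet $G_k^{(v)}$ as well. In degree $-1$, put $h(1)=G_k^{(v)}$. Then $\partial h+h\partial=\id$ on the span of these cosets. So $z=\partial h(z)$, which proves the claim.

Consequently, the total complex of $\mathsf D$ has the homology of a point. Further,
\[
\mathsf C_{\bullet,k}=\Z[G_k]\otimes_{\Z[\Gamma]}\mathsf D_{\bullet,0},
\]
and $\Z[G_k]$ is a free $\Z[\Gamma]$-module. Hence $\mathsf C_{\bullet,k}\to\Z[G_k/\Gamma]$ is exact too, and the total complex of $\mathsf C$ computes $H_*(\Bb(M,A))$.

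Let $\mathsf K$ be the kernel of the natural surjection $\mathsf C\to\mathsf D$. For each $\tau$, the map $G/\Gamma^\tau\to G/G^\tau$ is a fibre bundle with fibre $\Bb(M,A_\tau)$. By the first hypothesis and the Serre spectral sequence, it induces a bijection on $H_q$ for $q<n$ and a surjection on $H_n$. Therefore $H_q(\mathsf K_{p,\bullet})=0$ for all $p$ and all $q<n$. For $p=0$, the second hypothesis improves this by one degree, so that $H_n(\mathsf K_{0,\bullet})=0$. It follows that the total complex of $\mathsf K$ has no homology in degree $n$. Thus $H_n(\Bb(M,A))$ injects into the $n$-th homology group of a point.
\end{proof}

\begin{thm}\label{thm:MT}
For each admissible set $A$, the space $\Bb(M,A)$ is acyclic. In particular, $B\Diff(M)\to B\D(M)$ has acyclic homotopy fibre.
\end{thm}

\begin{proof}
All $\Bb(M,A)$ are connected. Suppose that their reduced homology vanishes in degrees less than $n$, and let $A$ be admissible. Let $v$ be indexed by the even numbers. For each $v'$ indexed by the odd numbers, $\Bb(M,(A*v)*v')$ is acyclic by Lemma~\ref{lem:star} and Corollary~\ref{cor:vertex}. Hence Lemma~\ref{lem:step}, applied to $A*v$, gives $H_n(\Bb(M,A*v))=0$. As $v$ was arbitrary, a second application gives $H_n(\Bb(M,A))=0$. The last assertion is the case $A=\emptyset$.
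\end{proof}

\subsection{On normal subgroups}

\begin{lem}\label{lem:four}
Each element of $\Diff(M)_0$ is a product of four factors, each of which is conjugate in $\Diff(M)_0$ to a diffeomorphism supported in $L\times B_1$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:factor} with the even indices, $A=\emptyset$ and $A'=\emptyset*0$. This gives two factors, each in a group $\Diff(M,\emptyset*v)_0$. Apply it again to each factor, with the odd indices, $A=\emptyset*v$ and $A'=A*0$. By Lemma~\ref{lem:star}, each of the four resulting factors is the identity near a starlike set. Proposition~\ref{prop:tube} finishes the proof.
\end{proof}

\begin{thm}\label{thm:simple}
Each element of $\Diff(M)_0$ is a product of four commutators in $\Diff(M)_0$. This group is simple if and only if $M$ has finite category.
\end{thm}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:four} and~\ref{lem:comm}.

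Consider the elements of $\Diff(M)_0$ whose support can be covered by finitely many open sets that are contractible in $M$. They form a normal subgroup. It is non-trivial, as it contains all flows supported in a small ball. A non-trivial translation in the $X$-direction has support $M$. So the subgroup is proper if the category of $M$ is infinite.

Now let $M$, and hence $L$, have finite category. Let $\cN$ be a non-trivial normal subgroup of $\Diff(M)_0$. Call an open set \emph{absorbed} if all diffeomorphisms supported in it belong to $\cN$. This property is invariant under $\Diff(M)_0$. Some element of $\cN$ moves a non-empty open set $O$ off itself. We apply Lemma~\ref{lem:comm} to the Banach space $E\times X$, with a point as the first factor. Together with Lemma~\ref{lem:higman}, it shows that a sufficiently small open ball $O_0\subseteq O$ is absorbed. Let $(l_0,x_0)$ be its centre.

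Cover $L$ by open sets $W_1,\dots,W_m$, each of which has a smooth homotopy in $L$ from the inclusion to the constant map $l_0$. Let $(\theta_i)$ be a smooth partition of unity with $Y_i=\supp\theta_i\subseteq W_i$. The shear $(l,x)\mapsto(l,x+\sigma(l))$, followed by the map $Q$ that Lemma~\ref{lem:klee} provides for $W_i$ and $Y_i$, takes $Y_i\times\{0\}$ into a bounded subset of $\{l_0\}\times X$. A dilation and a translation of $X$ then take it into $O_0$. Hence $Y_i\times\{0\}$ has an absorbed open neighbourhood $U_i$.

Let $\supp\beta\subseteq B_\rho$. After applying a suitable map $(l,x)\mapsto(l,e^{a(l)}x)$, we may assume that $Y_i\times B_\rho\subseteq U_i$ for all $i$. Choose $y\in X$ with $\|y\|=\frac12$. The time-one map of the vector field $(0,\theta_i(l)\beta(x)y)$ is supported in $U_i$, so it belongs to $\cN$. Since $\sum_i\theta_i=1$, the product of these $m$ maps sends $(l,x)$ to $(l,x+y)$ whenever $\|x\|<\frac14$. Thus an element of $\cN$ moves the tube $L\times\{\|x\|<\frac14\}$ off itself.

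By Lemmas~\ref{lem:comm} and~\ref{lem:higman}, $\cN$ contains all diffeomorphisms supported in $L\times B_{1/(5\Lambda)}$. Conjugating with a dilation, we see that it contains all those supported in $L\times B_1$. Now Lemma~\ref{lem:four} shows that $\cN=\Diff(M)_0$.
\end{proof}

\section{Conclusion and examples}

In view of Lemma~\ref{lem:model}, Theorems~\ref{thm:MT} and~\ref{thm:simple} hold for all Hilbert manifolds. This proves the first theorem of the introduction. The second one is the case in which $L$ is a point.

\begin{cor}\label{cor:X}
Let $X$ be an infinite-dimensional Banach space with a smooth norm. Then $\Diff(X)_0$ is simple, $\Diff(X)/\Diff(X)_0\cong\pi_0\GL(X)$, and
\[
H_*(B\Diff(X))\cong H_*(B\GL(X)).
\]
\end{cor}

\begin{proof}
By \eqref{eq:alex}, the simplicial subgroup of smooth families of linear automorphisms is a deformation retract of $\D(X)$. Since $\GL(X)$ is open in a Banach space, this subgroup is weakly equivalent to the singular complex of $\GL(X)$. Now apply Theorems~\ref{thm:MT} and~\ref{thm:simple}.
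\end{proof}

\begin{ex}
The spaces $\ell_p$, for $p$ an even integer, and $c_0$ have equivalent smooth norms and contractible linear groups \cite{Ku,Ne}. Their full diffeomorphism groups are therefore simple and acyclic. On the other hand, $\GL(\ell_2\times c_0)$ is not connected \cite{Do}, so $\Diff(\ell_2\times c_0)$ is not simple.
\end{ex}

\begin{ex}
Let $X=\ell_2$. For the weights $x\mapsto\|x\|^n$, $n\ge0$, every weighted map is decreasing, and $\Diff_\W(X)$ is the group of diffeomorphisms that differ from the identity by a rapidly decreasing map. By Theorem~\ref{thm:weighted}, this Fr\'echet--Lie group is topologically simple. It is also contractible, since it is a weakly contractible metrizable manifold \cite{Pa}.

If instead $\W$ consists of all functions that are bounded on bounded sets, then $\Diff_\W(X)=\Diff_\W(X)^\circ=\Diff_b(X)$. This is a weakly contractible regular Lie group whose underlying abstract group is simple and acyclic.
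\end{ex}

We end with a positive and a negative example for simplicity.

\begin{ex}
A Hilbert manifold that is homotopy equivalent to a finite-dimensional complex has finite category, so $\Diff(M)_0$ is simple. By contrast, let $M$ be the real or the complex projective space of a separable infinite-dimensional Hilbert space. Its mod~$2$ cohomology contains arbitrarily long non-zero products of classes of positive degree, so its category is infinite. Hence $\Diff(M)_0$ is perfect but not simple.
\end{ex}

\end{document}
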